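# The residue current of the hull resolution from Cauchy's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lärkäng and Wulcan computed the residue current of the hull resolution of an Artinian monomial ideal, and more generally of a cellular resolution that subdivides a simplex. Their proof uses a comparison formula for residue currents and the Passare–Tsikh–Yger theorem. We give a short proof that uses neither. We integrate one smooth form over the coordinate subspaces. By Cauchy's formula, the resulting cellular chains satisfy the boundary relations of the faces of a simplex, and this determines the current.

## 1. The theorem

### Notation

Let $S=\mathbb C[z_1,\dots,z_n]$, $[n]=\{1,\dots,n\}$, $\mathbf 1=(1,\dots,1)$ and $dz=dz_1\wedge\dots\wedge dz_n$. For $\alpha\in\mathbb N^n$ put
$$
\mu_\alpha=\bar\partial\Big[\frac1{z_n^{\alpha_n}}\Big]\wedge\dots\wedge\bar\partial\Big[\frac1{z_1^{\alpha_1}}\Big].
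$$
Thus $\int\mu_\alpha\wedge\psi\,dz$ is $(2\pi i)^n$ times the coefficient of $z^{\alpha-\mathbf 1}$ in the Taylor series of $\psi$ at $0$. It is zero if some $\alpha_j=0$.

Let $X$ be a finite oriented polyhedral complex, including an empty cell $\emptyset$ of dimension $-1$. Its augmented chain complex $C_\bullet(X)$ over $\mathbb C$ has the usual boundary map
$$
b[\sigma]=\sum_{\tau\text{ facet of }\sigma}\operatorname{sgn}(\tau,\sigma)[\tau],\qquad b[v]=[\emptyset]\ \text{ for a vertex }v.
$$
Label the vertices by monomials generating an ideal $M$. Label each cell $\tau$ by the least common multiple $m_\tau=z^{\alpha_\tau}$ of its vertex labels, with $m_\emptyset=1$. The *cellular complex* of Bayer and Sturmfels [BS] is the complex of free $S$-modules with basis $(e_\tau)$ and differential
$$
\varphi e_\sigma=\sum_\tau\operatorname{sgn}(\tau,\sigma)\frac{m_\sigma}{m_\tau}e_\tau .
$$
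It is a *cellular resolution* of $S/M$ if it is exact in all dimensions $\ge0$.

Let $\Delta=[v_1,\dots,v_n]$ be an oriented simplex. For $I=\{j_1<\dots<j_k\}\subset[n]$, let $\Delta_I=[v_{j_1},\dots,v_{j_k}]$. Let $X_I$ be the subcomplex of cells whose labels involve only the variables $z_j$ with $j\in I$. Our hypothesis is:

**(H)** $X$ is a polyhedral subdivision of $\Delta$, and for every $I$, each cell contained in $\Delta_I$ belongs to $X_I$.

For a cell $\tau\subset\Delta_I$ of dimension $|I|-1$, let $\operatorname{sgn}(\tau,\Delta_I)$ be $1$ if the two orientations agree and $-1$ otherwise.

**Theorem** (Lärkäng–Wulcan [LW]). *Let $M\subsetneq S$ be an Artinian monomial ideal. Suppose that $X$ satisfies* (H) *and supports a cellular resolution of $S/M$. Then the Andersson–Wulcan residue current of this resolution is*
$$
R=\sum_{\dim\sigma=n-1}\operatorname{sgn}(\sigma,\Delta)\,\mu_{\alpha_\sigma}\;e_\sigma\otimes e_\emptyset^* .\tag{1}
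$$
*In particular, for the hull resolution of $M$, with the top cells oriented like $\Delta$, the entries of $R$ are $R_\sigma=\mu_{\alpha_\sigma}$.*

The last assertion is Theorem 1.1 of [LW]. Formula (1) also contains their more general Theorem 5.1. There the label of a cell in $\Delta_I$ must divide a monomial $\prod_{j\in I}z_j^{\beta_j}$, which implies (H). (They describe orientations with inward normals. Reversing all odd-dimensional orientations gives the usual description and changes none of the signs above.)

### Earlier proofs

Wulcan [W, Proposition 3.1] showed by a computation on a toric resolution that $R_\sigma$ is a constant multiple of $\mu_{\alpha_\sigma}$. That computation did not give the constants.

They were determined in [LW], and I know of no other proof of (1). That proof has three ingredients:

1. Lärkäng's comparison formula [L], which relates the currents of two resolutions joined by a morphism. It is obtained by constructing a further residue current from both resolutions and showing that it vanishes.
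2. The theorem of Passare, Tsikh and Yger [PTY, Theorem 4.1] that the current of the Koszul complex of a regular sequence is the Coleff–Herrera product.
3. An explicit morphism from a Koszul complex to the cellular resolution, verified with three lemmas on polyhedral complexes.

Lundqvist [Lu] and Lärkäng–Mazzilli [LM] gave elementary constructions of residues with a prescribed annihilator. These concern duality rather than the evaluation of $R$.

### What is new

The proof is new. Its main point is Step 2 below, where the one-variable Cauchy formula takes the place of both ingredients 1 and 2. There is no second resolution or second residue current, and the Koszul case of (1) is a consequence rather than an input. Of ingredient 3, only the formula for the boundary of a subdivided simplex remains, and we get it from Stokes' theorem.

From residue theory we use only the general properties of $R$ that come with its definition. They also underlie the earlier proofs, and they say nothing about the exponents or constants in (1). The proof occupies Sections 2–4. An optional appendix shows that even these general properties can be avoided, so that no resolution of singularities is needed.

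## 2. Reduction to a smooth form

We recall the construction in [AW, §2]. Declare the frame $(e_\tau)$ orthonormal and give $e_\tau$ the parity of $\dim\tau+1$. Forms are written on the left, and
$$
\varphi(\omega e_\tau)=(-1)^{\deg\omega}\,\omega\,\varphi e_\tau .
$$
Then $\nabla=\varphi-\bar\partial$ satisfies $\nabla^2=0$.

On $\mathbb C^n\setminus\{0\}$ the complex is pointwise exact. Let $s$ be the minimal (Moore–Penrose) inverse of $\varphi$ there, and put
$$
w=s+s(\bar\partial s)+s(\bar\partial s)^2+\cdots,\qquad u=we_\emptyset=\sum_\tau u_\tau e_\tau .
$$
Each $u_\tau$ is a smooth $(0,\dim\tau)$-form. The identity $\varphi s+s\varphi=1$ gives $\nabla u=e_\emptyset$.

By definition, $R$ is the value at $\lambda=0$ of the analytic continuation of $\bar\partial|z|^{2\lambda}\wedge w$. It is supported at $0$ and has the following properties [AW, Proposition 2.2].

**(a)** The form $u$ has a current extension $U$ to $\mathbb C^n$ with $\nabla U=e_\emptyset-Re_\emptyset$.

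**(b)** We have $\bar z_jR=0$ for all $j$, and the components of $R$ of bidegree $(0,q)$ with $q<n$ vanish.

The $(\sigma,\tau)$ entry of $R$ has bidegree $(0,\dim\sigma-\dim\tau)$. By (b), only the entries $R_\sigma$ with $\dim\sigma=n-1$ and $\tau=\emptyset$ can be nonzero. A current supported at $0$ depends only on a Taylor polynomial of the test form. Hence, again by (b), $R_\sigma$ is determined by its values on the holomorphic forms $z^\gamma dz$, $\gamma\in\mathbb N^n$. The same is true of $\mu_{\alpha_\sigma}$.

Let $\chi$ be a smooth radial function with compact support, equal to $1$ near $0$. Put
$$
g=\sum_\tau g_\tau e_\tau:=e_\emptyset-\nabla\big((1-\chi)u\big)=\chi e_\emptyset-\bar\partial\chi\wedge u .
$$
This form is smooth on $\mathbb C^n$, has compact support, and satisfies $\nabla g=0$.

Let $\dim\sigma=n-1$. Since $X$ has no $n$-cells, (a) gives $R_\sigma=\bar\partial U_\sigma$. Therefore $R_\sigma-g_\sigma=\bar\partial(\chi U_\sigma)$, which vanishes on holomorphic $n$-forms. (This is the usual passage to a cohomological residue; see [AW, §4] and [Lu].) So (1) follows from the next statement, which concerns only smooth forms.

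**Proposition.** *For every $(n-1)$-cell $\sigma$ and every $\gamma\in\mathbb N^n$,*
$$
\frac1{(2\pi i)^n}\int_{\mathbb C^n}g_\sigma\wedge z^\gamma dz=
\begin{cases}\operatorname{sgn}(\sigma,\Delta)&\text{if }\gamma+\mathbf 1=\alpha_\sigma,\\0&\text{otherwise.}\end{cases}
$$

## 3. Proof of the Proposition

### Step 1. Rotate the coordinates

For $t\in(S^1)^n$, define a unitary map by $\rho e_\tau=t^{\alpha_\tau}e_\tau$. Then $\varphi(tz)=\rho^{-1}\varphi(z)\rho$, and hence $s(tz)=\rho^{-1}s(z)\rho$. Since $\rho$ is constant and fixes $e_\emptyset$, the substitution $z\mapsto tz$ multiplies $u_\sigma$ and $g_\sigma$ by $t^{-\alpha_\sigma}$.

The integral in the Proposition therefore equals $t^{\gamma+\mathbf 1-\alpha_\sigma}$ times itself for every $t$. It vanishes unless $\gamma+\mathbf 1=\alpha_\sigma$. In that remaining case, every variable divides $m_\sigma$.

### Step 2. Integrate over the coordinate subspaces

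For $0\le k\le n$, consider the $(0,k)$-form with values in $C_{k-1}(X)$
$$
G_k=\sum_{\dim\tau=k-1}m_\tau g_\tau\,[\tau].
$$
Let $b$ act on the values, with no extra sign. Multiplying the coefficient of $e_\tau$ in $\nabla g=0$ by $m_\tau$ gives
$$
bG_k=(-1)^k\,\bar\partial G_{k-1}\qquad(1\le k\le n).\tag{2}
$$

For $I=\{j_1<\dots<j_k\}$, let $\mathbb C^I=\{z:z_j=0\text{ for }j\notin I\}$ and define
$$
\theta_I=\frac{dz_{j_1}}{2\pi i\,z_{j_1}}\wedge\dots\wedge\frac{dz_{j_k}}{2\pi i\,z_{j_k}},
\qquad
c_I=\int_{\mathbb C^I}G_k\wedge\theta_I .
$$
The integral converges because $\theta_I$ is locally integrable on $\mathbb C^I$. For $I=\emptyset$ it means evaluation at $0$.

For any family of chains $y=(y_I)_{I\subset[n]}$, write
$$
(\delta y)_I=\sum_{\nu=1}^k(-1)^{\nu-1}y_{I\setminus j_\nu}.
$$
Then $\delta^2=0$, and $\delta$ commutes with $b$. We claim that
$$
c_\emptyset=[\emptyset],\qquad c_I\in C_{|I|-1}(X_I),\qquad bc=\delta c.\tag{3}
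$$

The first assertion holds because $\chi(0)=1$. The second holds because $m_\tau$ vanishes on $\mathbb C^I$ when $\tau\notin X_I$.

For the third, Cauchy's formula says that $\bar\partial\big(d\zeta/(2\pi i\zeta)\big)$ is the unit point mass at $0\in\mathbb C$. Since $\theta_I$ is a tensor product of such forms, on $\mathbb C^I$ we have
$$
\bar\partial\theta_I=\sum_{\nu=1}^k(-1)^{\nu-1}[z_{j_\nu}=0]\wedge\theta_{I\setminus j_\nu},
$$
where $[z_j=0]$ denotes integration over the hyperplane. By (2) and integration by parts,
$$
bc_I=(-1)^k\int_{\mathbb C^I}\bar\partial G_{k-1}\wedge\theta_I
=\int_{\mathbb C^I}G_{k-1}\wedge\bar\partial\theta_I=(\delta c)_I .
$$
This proves (3).

### Step 3. Read off the coefficients

The subdivided faces of $\Delta$ also satisfy (3). Put $a_\emptyset=[\emptyset]$ and
$$
a_I=\sum_{\tau\subset\Delta_I,\ \dim\tau=|I|-1}\operatorname{sgn}(\tau,\Delta_I)[\tau].
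$$
By (H), $a_I\in C_{|I|-1}(X_I)$. For $|I|=1$, the identity $ba_I=(\delta a)_I$ is $b[v]=[\emptyset]$. For $|I|\ge2$, identify chains with their currents of integration. This is injective because cells have disjoint relative interiors. Then $a_I$ is integration over $\Delta_I$, and by Stokes' theorem both $ba_I$ and $(\delta a)_I$ are its boundary.

Each $C_\bullet(X_I)$ is exact in dimensions $\ge0$. To see this, give $e_\tau$ multidegree $\alpha_\tau$, and take $\beta_j$ large for $j\in I$ and $\beta_j=0$ otherwise. The map $[\tau]\mapsto z^{\beta-\alpha_\tau}e_\tau$ identifies $C_\bullet(X_I)$ with the part of the resolution of multidegree $\beta$.

We now apply the classical acyclic carrier argument (cf. [Mu, §13]) to $y=c-a$. By induction on $|I|$ we construct $h_I\in C_{|I|}(X_I)$ with
$$
y_I=bh_I+(\delta h)_I .\tag{4}
$$
Take $h_\emptyset=0$. Suppose that $I\neq\emptyset$ and that (4) holds for the proper subsets of $I$. The chain $y_I-(\delta h)_I$ lies in $C_{|I|-1}(X_I)$, and its boundary is
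$$
\big(\delta(y-bh)\big)_I=(\delta^2h)_I=0.
$$
By exactness it equals $bh_I$ for some $h_I\in C_{|I|}(X_I)$.

Finally take $I=[n]$ in (4). We have $h_{[n]}=0$, since $X$ has no $n$-cells. The chain $(\delta h)_{[n]}$ involves only cells whose labels omit a variable. So if every variable divides $m_\sigma$, then $[\sigma]$ has the same coefficient in $c_{[n]}$ and $a_{[n]}$. That is,
$$
\frac1{(2\pi i)^n}\int_{\mathbb C^n}g_\sigma\wedge z^{\alpha_\sigma-\mathbf 1}dz=\operatorname{sgn}(\sigma,\Delta).
$$
This proves the Proposition, and with it formula (1). ∎

## 4. The hull complex satisfies (H)

This fact is known ([MS, Theorem 4.31], [LW, Proposition 4.3]). We include a proof, using the same central projection.

For large real $t$, let $P$ be the convex hull of the points $(t^{\alpha_1}-1,\dots,t^{\alpha_n}-1)$ with $z^\alpha\in M$. By [BS, §2], $P$ is a polyhedron with $P+\mathbb R^n_{\ge0}=P$, and its vertices correspond to the minimal generators of $M$. Its bounded faces form the *hull complex* $X$, here translated by $-\mathbf 1$, and $X$ supports a cellular resolution of $S/M$.

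Since $M$ is proper and Artinian, $0\notin P$ and $P$ has a vertex $v_j$ on the $j$th coordinate axis for each $j$. Let $\Delta=[v_1,\dots,v_n]$.

In any linear inequality $\ell\ge c$ valid on $P$, the coefficients of $\ell$ are nonnegative. If $c\le0$, the inequality holds on the whole orthant. If $c>0$, evaluation at the $v_j$ shows that all coefficients are positive. Hence
$$
P=\{y\ge0:\min_\nu\ell_\nu(y)\ge1\}
$$
for a nonempty finite family of linear forms $\ell_\nu$ with positive coefficients.

The union of the bounded faces is $B=\{y\ge0:\min_\nu\ell_\nu(y)=1\}$. Indeed, each face $P\cap\{\ell_\nu=1\}$ is bounded. Any other point $y\in P$ is interior to the half-line $P\cap\mathbb R_{\ge0}y$, so every face containing it is unbounded.

Each ray from $0$ in the orthant meets both $B$ and $\Delta$ exactly once. Central projection is therefore a bijection $B\to\Delta$. It is a projective isomorphism on each cell, so it realizes $X$ as a polyhedral subdivision of $\Delta$. It also preserves the vanishing of coordinates, and $t^{\alpha_j}-1=0$ exactly when $\alpha_j=0$. Thus a cell lands in $\Delta_I$ exactly when it belongs to $X_I$. This gives (H) and completes the proof of the Theorem. ∎

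**Remark.** For the hull complex, $\dim X_I=|I|-1$. All the $h_I$ then vanish, and Step 3 simply says that $c_I=a_I$ for every $I$.

## Appendix. Avoiding resolution of singularities

This appendix is not needed for the proof above. In [AW], the existence of $R$ and properties (a) and (b) rest on Hironaka's theorem. The Proposition uses none of these, and in our setting an elementary estimate can replace them.

Let $\kappa$ be smooth on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Put
$$
\chi_\epsilon=\kappa(|z|^2/\epsilon),\qquad R^\epsilon=-\bar\partial\chi_\epsilon\wedge w.
$$
A standard equivalent definition of the residue current is $R=\lim_{\epsilon\to0}R^\epsilon$; see [L, §2]. We show directly that this limit exists and is given by (1). Write $x_j=|z_j|^2$.

**The minimal inverse is bounded after rescaling.** On $(\mathbb C^*)^n$ put $De_\tau=m_\tau[\tau]$, so that $D\varphi D^{-1}=b$. Then $p=DsD^{-1}$ is the minimal inverse of $b$ for the diagonal inner product with weights $x^{-\alpha_\tau}$. The formula $p=b^*(bb^*+b^*b)^{-1}$ shows that its entries are real rational functions of $x$, with denominators that do not vanish on $(0,\infty)^n$.

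These entries are bounded. This is a known fact on weighted pseudoinverses [St], and we recall a proof. We claim that $|y|\le C|by|$, in the unweighted norm, for all $x$ and all real $y\in\operatorname{im}p(x)$. Otherwise, some unit vectors $y_\nu\in\operatorname{im}p(x^{(\nu)})$ converge to a unit vector $y\in\ker b$. For large $\nu$, the vectors $y_\nu$ and $y$ have the same sign in each coordinate where $y$ is nonzero. Their weighted inner product is then positive, contradicting $\operatorname{im}p\perp\ker b$. Since $bp+pb=1$ and $bpb=b$, the claim gives, for real $\xi$,
$$
|p\xi|\le C|\xi-pb\xi|\le C|\xi|+C^2|b\xi|.
$$

**Torus means are bounded.** For smooth $\psi$ and $\gamma\in\mathbb Z^n$, let $A_\gamma\psi(x)$ be the mean of $z^\gamma\psi$ over the torus $\{|z_j|^2=x_j\text{ for all }j\}$. For small $x$,
$$
|A_\gamma\psi(x)|\le C\prod_jx_j^{\max(\gamma_j,0)/2}.\tag{5}
$$
In one variable this is clear for $\gamma\ge0$. For $\gamma=-q<0$, the Taylor terms of degree less than $q$ contribute zero, and the remainder is at most $C\|\psi\|_{C^q}|z|^q$. Applying this in each variable in turn gives (5).

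**The estimate.** Let $k=\dim\sigma-\dim\tau\ge1$. Since $D$ is holomorphic, the $(\sigma,\tau)$ entry of $R^\epsilon$ is a finite sum of terms
$$
\pm z^{\alpha_\tau-\alpha_\sigma}\,p_0\,\bar\partial\chi_\epsilon\wedge\bar\partial p_1\wedge\dots\wedge\bar\partial p_{k-1},
$$
where the $p_\nu$ are entries of $p$. Pair such a term with $\psi\,d\bar z_J\wedge dz$, where $|J|=n-k$. Let $\mathbf 1_J$ be the indicator vector of $J$, and put
$$
\gamma=\alpha_\tau-\alpha_\sigma+\mathbf 1-\mathbf 1_J,\qquad
\Phi=\big(x_1+\dots+x_n,\ p_1,\dots,p_{k-1},\ (x_j)_{j\in J}\big).
$$
Using $\bar\partial x_j=z_j\,d\bar z_j$ and polar coordinates, the pairing is a constant times
$$
\int_{(0,\infty)^n}(A_\gamma\psi)\;p_0\;\epsilon^{-1}\kappa'(\Phi_1/\epsilon)\,\det\Phi'\,dx .
$$

By Bézout's theorem, the rational map $\Phi$ has a uniformly bounded number of preimages of each value in the set $\{\det\Phi'\ne0\}$. The $p_\nu$ are bounded, and $0<x_j\le\epsilon$ on the support of the integrand. Changing variables by $\Phi$ therefore gives
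$$
\Big|\int R^\epsilon_{\sigma\tau}\wedge\psi\,d\bar z_J\wedge dz\Big|
\le C\epsilon^{n-k}\sup_{x_1+\dots+x_n\le\epsilon}|A_\gamma\psi| .\tag{6}
$$

**The limit.** By (5) and (6), the entries with $k<n$ tend to $0$.

If $k=n$, then $\tau=\emptyset$, $\gamma=\mathbf 1-\alpha_\sigma$, and the entry is $g_\sigma$ for the cutoff $\chi_\epsilon$. Choose $q$ larger than every coordinate of $\alpha_\sigma$. By Taylor's formula, near $0$,
$$
\psi=f+\sum_j\big(\bar z_j\psi_j+z_j^q\tilde\psi_j\big),
$$
where $f$ is a holomorphic polynomial and $\psi_j,\tilde\psi_j$ are smooth. By (5), (6) and the identity $\bar z_j=x_j/z_j$, the sum over $j$ contributes $O(\epsilon^{1/2})$. By the Proposition, for every $\epsilon$ the polynomial $f$ contributes
$$
\operatorname{sgn}(\sigma,\Delta)\int\mu_{\alpha_\sigma}\wedge f\,dz
=\operatorname{sgn}(\sigma,\Delta)\int\mu_{\alpha_\sigma}\wedge\psi\,dz .
$$
Hence $R^\epsilon$ converges to the right side of (1). ∎
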